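\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bl}{\bar{\lambda}}

\begin{document}

\title{Extremal boundedness in point vortex mean field theory:\\ a direct proof and the exact condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Trudinger-Moser functional associated with a probability measure on $[-1,1]$ is bounded below at the extremal parameter if and only if the logarithm of an explicit function is integrable with respect to that measure. Boundedness follows from a short one-dimensional estimate, with no blowup analysis. Suzuki, Takahashi and Zhang stated it for one-sided measures under residual vanishing. We obtain their conclusion whenever it is true, and show by an example that their statement is false in general.
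\end{abstract}

\section{Introduction}

Our aim is a short proof of the extremal Trudinger-Moser inequality attached to the mean field equation of point vortices with variable intensities \cite{ss08},
\begin{equation}
-\Delta v=\lambda\int_I\alpha\left(\frac{e^{\alpha v}}{\int_\Omega e^{\alpha v}}-\frac1{|\Omega|}\right)\calP(d\alpha),\qquad \int_\Omega v=0.
\label{eq:mf}
\end{equation}
Here $\Omega$ is a closed, connected, orientable Riemannian surface, and the intensities are distributed according to a Borel probability measure $\calP\neq\delta_0$ on $I=[-1,1]$. The choice $\calP=\delta_1$ gives the usual mean field equation, and a finite sum of Dirac masses gives a Liouville system.

The solutions of \eqref{eq:mf} are the critical points of
\[
J_\lambda(v)=\frac12\int_\Omega|\nabla v|^2-\lambda\int_I\log\left(\int_\Omega e^{\alpha v}\right)\calP(d\alpha)
\]
on $E=\{v\in H^1(\Omega)\mid\int_\Omega v=0\}$. Rescaling the metric only adds a constant to $J_\lambda$, so we assume $|\Omega|=1$ throughout. Let $I_+=[0,1]$, $I_-=[-1,0]$, and
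\begin{equation}
\bl=\inf_K\frac{8\pi\calP(K)}{\left(\int_K\alpha\,\calP(d\alpha)\right)^2},
\label{eq:bl}
\end{equation}
where $K$ runs over the Borel subsets of $I_+$ or of $I_-$ for which the denominator is not zero. Ricciardi and Suzuki \cite{rs14} proved that $J_\lambda$ is bounded below for $\lambda<\bl$ and unbounded below for $\lambda>\bl$. The remaining question is whether
\begin{equation}
\inf_{v\in E}J_{\bl}(v)>-\infty.
\label{eq:main}
\end{equation}
This is classical for $\calP=\delta_1$ \cite{moser,fontana}, and is known for finite sums of Dirac masses \cite{sw05,ors10}.

Suzuki, Takahashi and Zhang \cite{stz14} studied the case $\supp\calP\subset I_+$ through minimizers $v_k$ of $J_{\lambda_k}$, where $\lambda_k\uparrow\bl$. Suppose that $\|v_k\|_\infty\to\infty$. By \cite{ors10}, along a subsequence the blowup set $\calS$ is finite, $v_k$ is locally uniformly bounded in $\Omega\setminus\calS$, and
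\begin{equation}
\nu_k\equiv\lambda_k\int_{I_+}\frac{\alpha e^{\alpha v_k}}{\int_\Omega e^{\alpha v_k}}\calP(d\alpha)\overset{\ast}{\rightharpoonup}s+\sum_{x_0\in\calS}n(x_0)\delta_{x_0}
\label{eq:conc}
\end{equation}
as measures, with $0\le s\in L^1(\Omega)$. The case $s=0$ is called \emph{residual vanishing}. Theorem 1 of \cite{stz14} is the following statement.
\begin{itemize}
\item[(A)] If $\supp\calP\subset I_+$ and $s=0$ in \eqref{eq:conc}, then \eqref{eq:main} holds.
\end{itemize}
Theorem 2 there deduces \eqref{eq:main} for $\supp\calP\subset(1/2,1]$. The argument uses rescaling, Pohozaev identities, a $\sup+\inf$ inequality and a pointwise estimate of Y.Y.~Li type.

Recently Suzuki and Toyota \cite{st26} pointed out that this argument needs a further property, the mass identity. They proved \eqref{eq:main} when $\supp\calP$ does not meet $[-1/2,1/2]$, again by blowup analysis, and suggested that \eqref{eq:main} may hold for every continuously distributed $\calP$.

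We work with an arbitrary $v\in E$ and do not use the equation. Writing $x_+=\max\{x,0\}$, we put
\begin{equation}
H(a)=1-\kappa\int_I(a\alpha-a^2)_+\,\calP(d\alpha),\qquad a\in\mathbf R,\qquad \kappa=\frac{\bl}{2\pi}.
\label{eq:H}
\end{equation}
We shall see that \eqref{eq:bl} forces $0\le H\le1$. The main result is the following.

\begin{thm}\label{thm:1}
Inequality \eqref{eq:main} holds if and only if
\begin{equation}
\int_I\log H(\alpha)\,\calP(d\alpha)>-\infty.
\label{eq:cond}
\end{equation}
\end{thm}

The zeros of $H$ are easy to locate, and this gives simple sufficient conditions.

\begin{thm}\label{thm:2}
Inequality \eqref{eq:main} holds in each of the following cases.
\begin{itemize}
\item[\rm(i)] No set $K$ attaining the infimum \eqref{eq:bl} satisfies
$\frac1{2\calP(K)}\int_K\alpha\,\calP(d\alpha)\in\supp\calP$.
\item[\rm(ii)] $\supp\calP\cap[-1/2,1/2]=\emptyset$.
\item[\rm(iii)] $\calP$ is a finite sum of Dirac masses.
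\end{itemize}
\end{thm}

Case (ii) contains Theorem 2 of \cite{stz14} and Theorems 1 and 2 of \cite{st26}. Condition \eqref{eq:cond} also allows zeros of $H$ on the support. For the uniform distribution on $I_+$, for instance, $\bl=27\pi$ and $H(a)=\frac14(3a-1)^2(4-3a)$ on $I_+$, so \eqref{eq:main} holds.

Theorem \ref{thm:1} gives the conclusion of (A) for every measure for which that conclusion is true, using neither hypothesis of (A). We do not prove (A) as it stands, because it is false.

\begin{thm}\label{thm:3}
There is a probability measure $\calP$ with bounded density and support in $[1/4,1]$ such that, on every $\Omega$, the following hold.
\begin{itemize}
\item[\rm(i)] $\inf_EJ_{\bl}=-\infty$.
\item[\rm(ii)] For all $\lambda_k\uparrow\bl$ and all minimizers $v_k$ of $J_{\lambda_k}$, we have $\|v_k\|_\infty\to\infty$, and $s=0$ in \eqref{eq:conc}.
\end{itemize}
\end{thm}

In particular, the suggestion in \cite{st26} has a negative answer.

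The boundedness assertion in Theorem \ref{thm:1} is the case $K=I$ of the next estimate. From now on, $C$ and $c$ denote positive constants depending only on $\Omega$ and $\bl$.

\begin{pro}\label{pro:1}
For every Borel set $K\subset I$ and every $v\in E$,
\[
\frac12\int_\Omega|\nabla v|^2-\bl\int_K\log\left(\int_\Omega e^{\alpha v}\right)\calP(d\alpha)\ge\bl\int_K\log H(\alpha)\,\calP(d\alpha)-C.
\]
\end{pro}

Let us outline the proof. Let $u$ be the part of $v$ above its median. A capacity estimate provides a function $q(t)>0$ of the level $t$ such that $|\{u>t\}|\le C\exp(-\int_0^tq)$, while $\frac12\int_\Omega|\nabla u|^2$ equals $\int2\pi/q\,dt$ up to a constant. By the definition of $H$, the last integral is $\bl\int\Phi\,d\calP+X$, where
\[
\Phi(\alpha)=\int(\alpha-q)_+\,dt,\qquad X=\int\frac{2\pi H(q)}q\,dt\ge0.
\]
The Lipschitz continuity of $H$ gives $H(\alpha)\int_\Omega e^{\alpha u}\le C(1+X)e^{\Phi(\alpha)}$. After taking logarithms the terms in $\Phi$ cancel, and $X$ absorbs $\log(1+X)$.

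The passage to one dimension is not new. Parametrizing level sets by capacity is Maz'ya's method \cite[Chapter 2]{mazya}. The reduction of sharp exponential inequalities to an integral on a half-line is due to Moser \cite{moser}, and Marshall \cite{marshall} combined it with a capacity estimate of Beurling. What we add is the function $H$ and the use of the remainder $X$. The proof of Proposition \ref{pro:1} takes from the literature only the coarea formula and the logarithmic singularity of the Green function.

Section \ref{sec:pre} collects three elementary lemmas, one of which is proved in the Appendix. Proposition \ref{pro:1} is proved in Section \ref{sec:pro}, which completes the proof of boundedness. Section \ref{sec:thm} contains the converse and Theorem \ref{thm:2}, and Section \ref{sec:ex} the counterexample.

\section{Preliminaries}\label{sec:pre}

We first record the properties of $H$. Note that $\kappa\ge4$, because $(\int_K\alpha\,\calP(d\alpha))^2\le\calP(K)$.

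\begin{lem}\label{lem:H}
We have $0\le H\le H(0)=1$ and $|H(a)-H(b)|\le\kappa|a-b|$ on $\mathbf R$. If $H(a)=0$, then $\calP(\{a\})=0$ and
\[
a=\frac1{2\calP(K)}\int_K\alpha\,\calP(d\alpha)
\]
for a set $K$ attaining the infimum \eqref{eq:bl}.
\end{lem}

\begin{proof}
Clearly $H\le H(0)=1$. For $\alpha\in I$ the function $a\mapsto(a\alpha-a^2)_+$ is $1$-Lipschitz, so $H$ is $\kappa$-Lipschitz.

Let $a\ne0$, and let $K$ be either $\{\alpha\in I\mid a\alpha>a^2\}$ or $\{\alpha\in I\mid a\alpha\ge a^2\}$. With $p=\calP(K)$ and $m=\int_K\alpha\,\calP(d\alpha)$,
\[
H(a)=1-\kappa am+\kappa a^2p=\left(1-\frac{\kappa am}2\right)^2+\kappa a^2\left(p-\frac{\kappa m^2}4\right).
\]
The last term is non-negative by \eqref{eq:bl}, so $H(a)\ge0$. If $H(a)=0$, then $m=2/(\kappa a)$ and $p=\kappa m^2/4=1/(\kappa a^2)$. Thus $K$ attains \eqref{eq:bl} and $m=2ap$. Both choices of $K$ give the same $p$, so $\calP(\{a\})=0$.
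\end{proof}

The next lemma is the standard comparison of area and capacity. Its proof is in the Appendix.

\begin{lem}\label{lem:cap}
Let $w$ be a Lipschitz function on $\Omega$ with $|\{w=0\}|\ge1/2$. If $\tau>0$ and $\int_\Omega|\nabla w|^2\le4\pi\tau$, then $|\{w\ge\tau\}|\le Ce^{-\tau}$.
\end{lem}

It allows us to describe a function on $\Omega$ by a function of one variable.

\begin{lem}\label{lem:q}
Let $u\ge0$ be Lipschitz on $\Omega$, with $|\{u=0\}|\ge1/2$ and $T=\max u>0$. There is a bounded Borel function $q:(0,T)\to(0,\infty)$ such that, with $Q(t)=\int_0^tq$,
\begin{equation}
\int_0^T\frac{2\pi}q\,dt=\frac12\int_\Omega|\nabla u|^2+1,\qquad |\{u>t\}|\le Ce^{-Q(t)}\quad(0<t<T).
\label{eq:q}
\end{equation}
\end{lem}

\begin{proof}
By the coarea formula, the image of the measure $|\nabla u|^2dx$ under $u$ has a Borel density $\sigma:(0,T)\to[0,\infty)$. Put $q=4\pi/(\sigma+2/T)$. The equality in \eqref{eq:q} is then immediate. For $0<t<T$, the Lipschitz function $w=Q(\min\{u,t\})$ vanishes on $\{u=0\}$ and equals $Q(t)$ on $\{u>t\}$. By the chain rule,
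\[
\int_\Omega|\nabla w|^2=\int_0^tq^2\sigma\le4\pi Q(t).
\]
Now apply Lemma \ref{lem:cap} with $\tau=Q(t)$.
\end{proof}

\section{Proof of Proposition \ref{pro:1}}\label{sec:pro}

We treat non-negative functions first.

\begin{lem}\label{lem:key}
Let $u\ge0$ be Lipschitz on $\Omega$ with $|\{u=0\}|\ge1/2$, and let $K\subset I_+$ be a Borel set. Then
\begin{equation}
\frac12\int_\Omega|\nabla u|^2-\bl\int_K\log\left(\int_\Omega e^{\alpha u}\right)\calP(d\alpha)-\bl\int_\Omega u\ge\bl\int_K\log H\,d\calP-C.
\label{eq:key}
\end{equation}
\end{lem}

\begin{proof}
We may assume that $u\not\equiv0$ and that the right-hand side is finite. Take $q$ and $Q$ from Lemma \ref{lem:q}, and put
\begin{equation}
\Phi(\alpha)=\int_0^T(\alpha-q)_+\,dt\ge0,\qquad X=\int_0^T\frac{2\pi H(q)}q\,dt\ge0.
\label{eq:PhiX}
\end{equation}
Since $q>0$, definition \eqref{eq:H} and Fubini's theorem give
\begin{equation}
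\int_0^T\frac{2\pi}q\,dt=X+\bl\int_{I_+}\Phi(\alpha)\,\calP(d\alpha).
\label{eq:split}
\end{equation}

Fix $\alpha\in I_+$ and consider
\[
\rho(t)=e^{\alpha t-Q(t)-\Phi(\alpha)}=\exp\left(-\int_0^t(q-\alpha)_+\right)\exp\left(-\int_t^T(\alpha-q)_+\right).
\]
Call the two factors $\rho_1$ and $\rho_2$. They take values in $(0,1]$, so $(q-\alpha)_+\rho\le-\rho_1'$ and $(\alpha-q)_+\rho\le\rho_2'$ a.e. Hence
\begin{equation}
0<\rho\le1,\qquad\int_0^T|q-\alpha|\,\rho\,dt\le2.
\label{eq:rho}
\end{equation}
We also have
\[
H(\alpha)\le\frac{2\pi H(q)}q+\kappa|q-\alpha|.
\]
Indeed, for $q\le2\pi$ this follows from the Lipschitz bound, and for $q>2\pi$ the last term exceeds $1$. Multiplying by $\rho$ and using \eqref{eq:rho}, we get $H(\alpha)\int_0^T\rho\,dt\le X+2\kappa$. By \eqref{eq:q},
\[
\int_\Omega e^{\alpha u}=1+\alpha\int_0^Te^{\alpha t}|\{u>t\}|\,dt\le1+Ce^{\Phi(\alpha)}\int_0^T\rho\,dt,
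\]
and therefore
\begin{equation}
H(\alpha)\int_\Omega e^{\alpha u}\le C(1+X)e^{\Phi(\alpha)}.
\label{eq:exp}
\end{equation}

Next, $1=H(0)\le H(q)+\kappa q\le\sqrt{H(q)/q}\,\sqrt q+\kappa q$, and $\int_0^Tqe^{-2Q}dt\le\int_0^Tqe^{-Q}dt\le1$. So \eqref{eq:q} and the Schwarz inequality give
\begin{equation}
\int_\Omega u\le C\int_0^Te^{-Q}dt\le C(\sqrt X+\kappa).
\label{eq:mean}
\end{equation}

Take the logarithm of \eqref{eq:exp} and integrate over $K$. By \eqref{eq:q}, \eqref{eq:split}, \eqref{eq:mean} and $\Phi\ge0$, the left-hand side of \eqref{eq:key} is at least
\[
\bl\int_K\log H\,d\calP+\left(X-\bl\log(1+X)-C\sqrt X\right)-C.
\]
The expression in parentheses is bounded below for $X\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:1}]
Jensen's inequality gives
\begin{equation}
\log\int_\Omega e^{\alpha v}\ge0,\qquad v\in E,\ \alpha\in I.
\label{eq:jensen}
\end{equation}
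Every $v\in E$ is a limit, in $H^1$ and a.e., of smooth functions in $E$. By \eqref{eq:jensen} and Fatou's lemma, applied in $x$ and then in $\alpha$, we may thus assume that $v$ is smooth.

Let $M$ be a median of $v$, and put $u^+=(v-M)_+$ and $u^-=(M-v)_+$. Each of them vanishes on a set of measure at least $1/2$, and
\[
\int_\Omega|\nabla v|^2=\int_\Omega|\nabla u^+|^2+\int_\Omega|\nabla u^-|^2,\qquad M=\int_\Omega u^--\int_\Omega u^+.
\]
For $\alpha\in I_\pm$ we have $\alpha v\le|\alpha|u^\pm+|M|$, whence
\[
\log\int_\Omega e^{\alpha v}\le\log\int_\Omega e^{|\alpha|u^\pm}+\int_\Omega u^++\int_\Omega u^-.
\]
Apply Lemma \ref{lem:key} to $u^+$ and $K\cap I_+$. Apply it also to $u^-$ and $K\setminus I_+$ after the reflection $\alpha\mapsto-\alpha$, which preserves $\bl$ and replaces $H(a)$ by $H(-a)$. The sum of the two inequalities gives the proposition.
\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:thm}

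For the converse we need one more property of $H$.

\begin{lem}\label{lem:semi}
For $a,y\in\mathbf R$ we have $H(a+y)\le2H(a)+2\kappa y^2$.
\end{lem}

\begin{proof}
The function $H(a)-\kappa a^2=1-\kappa\int_I\max\{a\alpha,a^2\}\,\calP(d\alpha)$ is concave. Hence $H(a+y)+H(a-y)\le2H(a)+2\kappa y^2$, and $H(a-y)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
If \eqref{eq:cond} holds, then \eqref{eq:main} is Proposition \ref{pro:1} with $K=I$.

Suppose that \eqref{eq:cond} fails. Put $a_0=1/(2\kappa)$, so that $H\ge1/2$ on $[-a_0,a_0]$. After reflecting $\alpha$ and $v$ if necessary, we may assume
\begin{equation}
\int_{[a_0,1]}\log H\,d\calP=-\infty.
\label{eq:div}
\end{equation}
This time we choose $q$ first, making it move slowly near the zeros of $H$. For $0<\varepsilon<1$ let
\[
q'=H(q)+\varepsilon,\qquad q(0)=a_0,\qquad Q(t)=\int_0^tq.
\]
Then $q$ increases to $+\infty$, and we define $T$ by $q(T)=3$. Let $\Phi$ and $X$ be given by \eqref{eq:PhiX}. Identity \eqref{eq:split} still holds, $\Phi=0$ on $[0,a_0]$, and
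\begin{equation}
X\le2\pi\int_0^T\frac{q'}q\,dt=2\pi\log\frac3{a_0}.
\label{eq:X}
\end{equation}

Fix an isothermal coordinate $x$ whose range contains the closed unit disc. Put
\[
u(x)=Q^{-1}\left(\min\{\log|x|^{-2},\,Q(T)\}\right)\quad\mbox{for }|x|\le1,
\]
and $u=0$ elsewhere on $\Omega$. Then $u$ is Lipschitz, and $\{u>t\}=\{|x|^2<e^{-Q(t)}\}$ for $0<t<T$. Using the conformal invariance of the Dirichlet integral, we find
\begin{equation}
\frac12\int_\Omega|\nabla u|^2=\int_0^T\frac{2\pi}q\,dt,\qquad ce^{-Q(t)}\le|\{u>t\}|\le Ce^{-Q(t)}.
\label{eq:test}
\end{equation}
In particular $\int_\Omega u\le C$, because $Q(t)\ge a_0t$.

Let $\alpha\in[a_0,1]$ and $h=\sqrt{H(\alpha)+\varepsilon}<2$, and define $t_\alpha$ by $q(t_\alpha)=\alpha$. As $q$ is increasing, $\Phi(\alpha)=\alpha t_\alpha-Q(t_\alpha)$. While $\alpha\le q\le\alpha+h$, Lemma \ref{lem:semi} gives $q'\le Lh^2$ with $L=2+2\kappa$. Hence $q\le\alpha+h<3$ on the interval $[t_\alpha,t_\alpha+1/(Lh)]$. This interval therefore lies in $[0,T]$, and on it $\alpha t-Q(t)\ge\Phi(\alpha)-1$. It follows that
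\begin{equation}
\int_\Omega e^{\alpha u}\ge c\,\alpha\int_0^Te^{\alpha t-Q(t)}dt\ge\frac{c\,e^{\Phi(\alpha)}}{\sqrt{H(\alpha)+\varepsilon}}.
\label{eq:low}
\end{equation}

Now take $v=u-\int_\Omega u\in E$. Use \eqref{eq:low} for $\alpha\in[a_0,1]$ and \eqref{eq:jensen} for the other $\alpha$. Together with \eqref{eq:split}, \eqref{eq:X} and \eqref{eq:test}, this yields
\[
J_{\bl}(v)\le C+\frac{\bl}2\int_{[a_0,1]}\log(H+\varepsilon)\,d\calP,
\]
with $C$ independent of $\varepsilon$. By \eqref{eq:div} and monotone convergence, the right-hand side tends to $-\infty$ as $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
By Lemma \ref{lem:H}, a zero of $H$ is half the barycenter of a set attaining \eqref{eq:bl}, so it lies in $[-1/2,1/2]$. Moreover it is not an atom of $\calP$. In each of the three cases, then, the continuous function $H$ is positive on the compact set $\supp\calP$, and \eqref{eq:cond} holds.
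\end{proof}

\section{Proof of Theorem \ref{thm:3}}\label{sec:ex}

We construct a measure for which $H$ has a very flat zero at the left end of the support, and no other zero on the support.

\begin{lem}\label{lem:ex}
There is a probability measure $\calP$ with bounded density and support in $[1/4,1]$ such that $H>0$ on $(1/4,1]$ and $\int_I\log H\,d\calP=-\infty$.
\end{lem}

\begin{proof}
Let $\eta(a)=e^{-1/(a-1/4)}$ for $a>1/4$, and define
\[
\varphi(a)=
\begin{cases}
8-16a,&0\le a\le1/4,\\[2pt]
1/a-\eta(a),&1/4<a\le1/3,\\[2pt]
(3-e^{-12})\left(1-\dfrac{a-1/3}{\ell}\right)_+^2,&a>1/3,
\end{cases}
\]
where
\[
\ell=\frac{2(3-e^{-12})}{9+144e^{-12}}<\frac23.
\]
This choice of $\ell$ makes $\varphi$ of class $C^1$. Also $\varphi$ is piecewise smooth, $\varphi''$ is bounded, and $\varphi=0$ on $[1,\infty)$. Since $\eta''\le\sup_{y>0}y^{-4}e^{-1/y}<5$, we have $\varphi''=2a^{-3}-\eta''\ge49$ on $(1/4,1/3)$. Thus $\varphi$ is convex. Furthermore,
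\begin{equation}
a\varphi(a)\le1\quad(a\ge0),\qquad\mbox{with equality only at }a=1/4.
\label{eq:phi}
\end{equation}
Indeed, $1-a\varphi(a)$ equals $(1-4a)^2$ on $[0,1/4]$ and $a\eta(a)$ on $(1/4,1/3]$, while $\varphi(a)<\frac{27}4(1-a)^2\le1/a$ on $(1/3,1)$.

Put $\calP(d\alpha)=\frac1{16}\varphi''(\alpha)\,d\alpha$ on $I_+$. This is a probability measure because $\varphi'(0)=-16$ and $\varphi'(1)=0$. Taylor's formula gives
\[
\varphi(a)=16\int_{I_+}(\alpha-a)_+\,\calP(d\alpha),\qquad a\ge0.
\]
At $a=0$ this reads $\int_{I_+}\alpha\,\calP(d\alpha)=1/2$, so $\bl\le32\pi$. Conversely, let $K\subset I_+$ and $p=\calP(K)>0$. Taking $a=1/(4\sqrt p)$ and using \eqref{eq:phi}, we get
\[
\int_K\alpha\,\calP(d\alpha)\le ap+\frac{\varphi(a)}{16}\le ap+\frac1{16a}=\frac{\sqrt p}2.
\]
Hence $\bl=32\pi$, $\kappa=16$, and $H(a)=1-a\varphi(a)$ for $a\ge0$.

By \eqref{eq:phi}, $H>0$ on $(1/4,1]$. On $(1/4,1/3)$ we have $\log H(a)\le-1/(a-1/4)$, and the density of $\calP$ is at least $49/16$. So $\int_I\log H\,d\calP=-\infty$.
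\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Take $\calP$ from Lemma \ref{lem:ex}. Assertion (i) follows from Theorem \ref{thm:1}.

Let $v_k$ minimize $J_{\lambda_k}$, where $\lambda_k\uparrow\bl$. Since $J_{\lambda_k}(v_k)\le J_{\lambda_k}(v)\to J_{\bl}(v)$ for each $v\in E$, assertion (i) gives $J_{\lambda_k}(v_k)\to-\infty$. The function $F_k(\alpha)=\log\int_\Omega e^{\alpha v_k}$ is convex and non-negative with $F_k(0)=0$, so it is non-decreasing on $I_+$. For $b\in(1/4,1]$, the function $\log H$ is bounded on $[b,1]$, and Proposition \ref{pro:1} with $K=[b,1]$ yields
\[
J_{\lambda_k}(v_k)\ge J_{\bl}(v_k)\ge-C_b-\bl F_k(b)
\]
with $C_b$ independent of $k$. Therefore $F_k(b)\to+\infty$ for every $b\in(1/4,1]$, that is, $\calP$-almost everywhere. In particular $\max v_k\to+\infty$.

Consider any subsequence as in \eqref{eq:conc} and a compact set $\omega\subset\Omega\setminus\calS$. As $v_k$ is uniformly bounded on $\omega$, dominated convergence gives
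\[
\sup_\omega\nu_k\le C_\omega\int_{I_+}e^{-F_k(\alpha)}\,\calP(d\alpha)\to0.
\]
Since $\calS$ is finite, $s=0$.
\end{proof}

\begin{rem}
In this example $\min\supp\calP=\frac14=\frac12\int_{I_+}\alpha\,\calP(d\alpha)$, whereas Proposition 6 of \cite{stz14} asserts a strict inequality under residual vanishing. The strictness is taken from Lemma 2.5 there, which states $\beta_{\inf}\tilde\gamma>2$ in the notation of that paper. In its proof, the lower bound for the limit profile $\tilde w_\beta$ omits the term $\tilde w_\beta(0)$, which is not shown to stay bounded as $\beta\downarrow\beta_{\inf}$. With that term restored, the argument gives only $\beta_{\inf}\tilde\gamma\ge2$.
\end{rem}

\appendix

\section{Proof of Lemma \ref{lem:cap}}

Let $G$ be the Green function of $\Omega$, so that $-\Delta_xG(\cdot,y)=\delta_y-1$ and $\int_\Omega G(x,y)\,dx=0$. It is symmetric, and $G(x,y)+\frac1{2\pi}\log d(x,y)$ is bounded, where $d$ is the geodesic distance \cite[Chapter 4]{aubin}. A geodesic ball of radius $r$ has area at most $Cr^2$. Hence $G\ge-C$, and $|\{y\mid G(x,y)>\theta\}|\le Ce^{-4\pi\theta}$ for all $x$ and $\theta$. If $|D|>0$, the choice $\theta=\frac1{4\pi}\log\frac1{|D|}$ gives
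\begin{equation}
\frac1{|D|}\int_DG(x,y)\,dy\le\theta+\frac1{|D|}\int_\Omega(G(x,y)-\theta)_+\,dy\le\frac1{4\pi}\log\frac1{|D|}+C.
\label{eq:G}
\end{equation}

Let $A=\{w\ge\tau\}$ and $B=\{w=0\}$. We may assume $|A|>0$. Put
\[
f=\frac{\chi_A}{|A|}-\frac{\chi_B}{|B|},\qquad z(x)=\int_\Omega G(x,y)f(y)\,dy,
\]
so that $-\Delta z=f$. Using \eqref{eq:G} for $D=A$ and $D=B$, and $G\ge-C$ for the mixed terms, we obtain
\[
\int_\Omega|\nabla z|^2=\iint_{\Omega\times\Omega}G(x,y)f(x)f(y)\,dx\,dy\le\frac1{4\pi}\log\frac1{|A|}+C.
\]
On the other hand $\tau\le\int_\Omega wf=\int_\Omega\nabla w\cdot\nabla z$, so $\tau^2\le4\pi\tau\int_\Omega|\nabla z|^2$ by the Schwarz inequality. Thus $\tau\le\log(1/|A|)+C$, as required. \qed

\begin{thebibliography}{99}

\bibitem{aubin}
Aubin, T.: Some Nonlinear Problems in Riemannian Geometry. Springer-Verlag, Berlin (1998)

\bibitem{fontana}
Fontana, L.: Sharp borderline Sobolev inequalities on compact Riemannian manifolds. Comment. Math. Helv. {\bf 68}, 415--454 (1993)

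\bibitem{marshall}
Marshall, D.E.: A new proof of a sharp inequality concerning the Dirichlet integral. Ark. Mat. {\bf 27}, 131--137 (1989)

\bibitem{mazya}
Maz'ya, V.: Sobolev Spaces with Applications to Elliptic Partial Differential Equations, second edition. Springer, Heidelberg (2011)

\bibitem{moser}
Moser, J.: A sharp form of an inequality by N. Trudinger. Indiana Univ. Math. J. {\bf 20}, 1077--1092 (1971)

\bibitem{ors10}
Ohtsuka, H., Ricciardi, T., Suzuki, T.: Blow-up analysis for an elliptic equation describing stationary vortex flows with variable intensities in 2D-turbulence. J. Differential Equations {\bf 249}, 1436--1465 (2010)

\bibitem{rs14}
Ricciardi, T., Suzuki, T.: Duality and best constant for a Trudinger-Moser inequality involving probability measures. J. Eur. Math. Soc. {\bf 16}, 1327--1348 (2014)

\bibitem{ss08}
Sawada, K., Suzuki, T.: Derivation of the equilibrium mean field equations of point vortex and vortex filament system. Theoret. Appl. Mech. Japan {\bf 56}, 285--290 (2008)

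\bibitem{sw05}
Shafrir, I., Wolansky, G.: The logarithmic HLS inequality for systems on compact manifolds. J. Funct. Anal. {\bf 227}, 200--226 (2005)

\bibitem{stz14}
Suzuki, T., Takahashi, R., Zhang, X.: Extremal boundedness of a variational functional in point vortex mean field theory associated with probability measures. arXiv:1412.4901 (2014)

\bibitem{st26}
Suzuki, T., Toyota, Y.: Extremal Trudinger-Moser inequality associated with many point vortices with multi-intensities. arXiv:2610.35471 (2026)

\end{thebibliography}

\end{document}
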